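# Relaxation Time of Conway's Game of Life in the Entropy–Complexity Plane

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations suggest that Conway's Game of Life (GoL), started from a random soup on the $L\times L$ torus, relaxes exponentially with a half-life of about a thousand generations on all large lattices. We prove that the mean relaxation time in the entropy–complexity ($H\times C$) plane is $e^{\Theta(L^2)}$ whenever the initial density is at most $1/6$ or at least $2/3$. The same holds for the mean time to reach the limit cycle. At every density, the shortest half-life that bounds the mean distance to the steady state at all times is $e^{\Theta(L^2)}$, and no bound uniform in $L$ can decay as fast as $t^{-6}$. These results hold for every embedding dimension and every power-of-two bit-depth. They are caused by rare soups whose lifetime outweighs their small probability.

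**Highlights**

- The mean relaxation time is exponential in the lattice area on half of the density range.
- At no density does an exponential relaxation law hold uniformly in the lattice size.
- The torus admits transients longer than $2^{L^2/11}$ generations.

**Keywords:** Cellular automata; Entropy–complexity plane; Ordinal patterns; Relaxation time; Rare events

## 1. Introduction

A finite deterministic system always ends in a cycle, but the time it takes to get there can depend very strongly on its initial state. GoL is a striking example. Random configurations are seen to settle within thousands of generations, while engineered ones can compute for far longer.

Astore et al. (2026) followed random configurations in the $H\times C$ plane, using a Peano–Hilbert scan and ordinal patterns. They fitted an exponential law to the distance from the steady state. For $L=1024$ and initial densities of 10%, 30%, 50% and 80%, they obtained half-lives between 922 and 1199 generations, and they presented the model as valid across lattice sizes and bit-depths. A fit, however, describes only the sampled runs over the simulated horizon.

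This leaves the question: *how does the relaxation time of the whole random ensemble grow with the lattice?*

We answer it by comparing two rates. A machine occupying a vanishing fraction of the torus can use the remaining area as memory and run for $e^{(m-o(1))L^2}$ generations, with $m=0.0637\ldots$ A soup of density $\rho$ turns into this machine in one generation with probability at least $e^{-(\kappa(\rho)+o(1))L^2}$, for an explicit function $\kappa$. We show that $\kappa(\rho)<m$ when $\rho\le 1/6$ or $\rho\ge 2/3$. This range includes the densities 10% and 80% studied by Astore et al.

To our knowledge, the order of growth of the mean relaxation time of GoL had not been established at any density. No simulation is used in this work.

## 2. Cellular Automata

### 2.1 Conway's Game of Life

**Definition 1 (Game of Life).** A configuration is a set of live cells in the torus $(\mathbb Z/L\mathbb Z)^2$. A cell belongs to $F(c)$ if it has three neighbors in $c$, or if it belongs to $c$ and has two. In a *soup* $c_0$ of density $\rho\in(0,1)$, cells are alive independently with probability $\rho$. We write $c_t=F^t(c_0)$. The *transient* $\tau<2^{L^2}$ is the first $t$ at which $c_t$ lies on a cycle.

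We draw $y$ increasing downward and use the diagonal coordinates
$$u=y-x,\qquad v=x+y .$$
Distance means $|\Delta x|+|\Delta y|$, which equals $\max(|\Delta u|,|\Delta v|)$.

A *block* is the $2\times2$ still life, and its *anchor* is its upper left cell. A *row glider* moves by $(-1,-1)$ every four generations, so its $v$ decreases. A *cross glider* moves by $(1,-1)$, so its $u$ decreases. The diagonal track of a glider is its *lane*.

**Lemma 1.** *If $X$ and $Y$ are at distance at least 4, then $F(X\cup Y)=F(X)\cup F(Y)$.*

*Proof.* Only cells whose $3\times3$ window meets both sets need checking. Two cells of a window at distance 4 are opposite corners. Such a window therefore contains exactly one cell of each set, and its center is dead in $F(X)$, $F(Y)$ and $F(X\cup Y)$. ∎

### 2.2 Glider Circuits

We use the following standard components. See Berlekamp et al. (1982, Ch. 25), Johnston and Greene (2022, Chs. 5, 7 and 9), and the LifeWiki entries in the references. Each has bounded size and completes its action in bounded time.

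- **(G1) Wiring.** There are still lifes that reflect, duplicate or absorb a glider, that merge two lanes, and that convert one glider into either half of the tee in (G3). Chains of reflectors carry a glider to any lane and add any sufficiently large delay $n$, exact to the generation. Folded into a zigzag, such a delay fits in a square of side $O(\sqrt n)$.
- **(G2) Latch.** The *demultiplexer* is a stable circuit with two inputs. A glider at the first input sets it. A glider at the second leaves by one of two exits, according to whether the latch was set, and leaves it unset.
- **(G3) Collisions.** Two perpendicular gliders can annihilate each other, and so can a glider and a block. In a *tee*, a pair of gliders meets a third head-on, and exactly one glider remains, moving perpendicularly to them.

### 2.3 Relaxation in Cellular Automata

Bagnoli et al. (1991) found numerically that the most likely transient grows like $L^{0.7}$ for $L\le256$. With larger samples at $\rho=0.3$, Cornu and Hilhorst (2019) reported an exponential tail for the transient, with a time constant that saturates near 1800. They argued heuristically that the most likely transient grows like $\log L$.

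Rigorous work has concerned designed patterns. Buckingham and Callahan (1998) built oscillators of period $n$ and diameter $O(\sqrt{\log n})$, so time scales exponential in the area are known in the worst case. Salo and Törmä (2022) found $n\times n$ patterns whose last possible generation of occurrence is finite but at least $2^{n^2/368-O(n)}$. Neither result gives a large mean for soups, because a designed pattern may be far less likely than it is long-lived.

The idea that large random arrays contain machines goes back to Berlekamp et al. (1982) and was developed for sparse arrays by Gotts (2000). Storing information in blocks moved by gliders is also due to Berlekamp et al. Weighing a small probability against a long lifetime is familiar from disordered magnets (Randeria et al., 1985). Our contribution is a memory dense enough, and a probability estimate strong enough, for the lifetime to prevail.

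## 3. Peano–Hilbert Curve and Ordinal Patterns

We use the encoding of Astore et al. (2026). Let $L=2^K$, and fix an embedding dimension $D\ge2$ and a bit-depth $b$ that is a power of two. The cells are read along the Peano–Hilbert curve in groups of $b$. This gives integers $x_1,\dots,x_\ell\in\{0,\dots,2^b-1\}$, with $\ell=L^2/b$.

Each run of $D$ consecutive terms has an ordinal pattern, with ties broken by index (Bandt and Pompe, 2002). If $p_\pi$ are the pattern frequencies, the permutation entropy is
$$H=-\frac1{\ln D!}\sum_\pi p_\pi\ln p_\pi .$$
About the statistical complexity $C$ (Rosso et al., 2007), we need only that $0\le C\le1$.

**Lemma 2.** *There is $\delta=\delta(b,D)>0$ such that, for large $L$, at most $e^{L^2/20}$ configurations have $H\le2\delta$.*

*Proof.* Put $\alpha=2\delta\ln D!$. If $H\le2\delta$, some pattern has frequency at least $e^{-\alpha}\ge1-\alpha$. A pattern determines whether its first two terms satisfy $x_j\le x_{j+1}$. This comparison therefore has the same outcome for all but $\alpha\ell+D$ indices.

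Cut the sequence at the exceptional indices. Each piece is monotone, so it consists of at most $2^b$ constant stretches. For large $L$ there are thus at most $\beta\ell$ constant stretches in total, where $\beta=2^{b+1}\alpha$.

Let $h$ be the binary entropy in nats. For $\beta\le1/2$, the endpoints and values of the stretches can be chosen in at most $e^{\ell h(\beta)}2^{b\beta\ell}$ ways. The encoding is injective, so it suffices to take $\delta$ small enough that $h(\beta)+b\beta\ln2\le1/20$. ∎

**Definition 2 (Relaxation time).** Let $(H_t,C_t)$ be the point associated with $c_t$. The distance to the steady state and the relaxation time are
$$d_t=\min_{s\ge\tau}\big\|(H_t,C_t)-(H_s,C_s)\big\|_2,\qquad R=\#\{t: d_t\ge\delta\}.$$

Clearly $R\le\tau$. The minimum prevents oscillations within the final cycle from being counted as relaxation. Our lower bounds come from runs that end at a fixed point $(H^*,C^*)$, so they also hold if distance is measured from the time average over the cycle.

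## 4. Proposed Method

The squares $[0,L]^2$ and $[L,2L]\times[0,L]$ in the coordinates $(u,v)$ tile the torus. We call them *diamonds*. Put $w=\lceil L^{2/3}\rceil$. The *core* of a diamond consists of the cells at distance at least $3w$ from its sides. The remaining $o(L^2)$ cells of the torus form the *frame*. We place the memory in the cores and its controller in the frame.

### 4.1 Block Memory

A *site* is a cell with $u\equiv0\pmod 6$ at distance at least $4w$ from the sides of its diamond. Sites of one diamond with equal $u$ form a *row*, and consecutive sites of a row differ by $(1,1)$. We number the sites $1,\dots,N$ by diamond, then by increasing $u$, then by increasing $v$. Thus $N=(1/6-o(1))L^2$.

A set $S\subseteq\{1,\dots,N\}$ is *admissible* if its elements differ pairwise by at least 3. Let $B(S)$ be the configuration with a block anchored at each site of $S$.

The number $a_N$ of admissible sets satisfies $a_N=a_{N-1}+a_{N-3}$, with $a_0=1$, $a_1=2$ and $a_2=3$. Let $\lambda=1.46557\ldots$ be the real root of $\lambda^3=\lambda^2+1$. By induction,
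$$a_N\ge\lambda^N=e^{(m-o(1))L^2},\qquad m=\tfrac16\ln\lambda=0.06370\ldots\tag{1}$$

The memory is operated by two classical reactions, a two-glider block synthesis and the block pull. We need their exact extent, so we display every generation. In each panel the columns are $x=-3,\dots,2$ and the rows are $y=0,\dots,6$.

*Write.* A row glider and a cross glider leave a block anchored at $(0,0)$.

```
 t=0     t=1     t=2     t=3     t=4
......  ....O.  ...OO.  ...OO.  ...OO.
...OOO  ...OO.  ...O.O  ...O..  ...OO.
...O..  ...O.O  ......  ......  ......
....O.  .OOO..  .O....  ......  ......
OOO...  .OOO..  O.....  .OO...  ......
..O...  O.O...  ..OO..  ......  ......
.O....  ......  ......  ......  ......
```

For $t<0$, the row glider lies in $\{-1\le u\le2,\ v\ge2\}$ and the cross glider in $\{u\ge6,\ 1\le v\le4\}$. By Lemma 1 they do not interact earlier.

*Pull.* A row glider moves a block from $(0,0)$ to $(1,2)$.

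```
 t=0     t=1     t=2     t=3     t=4
...OO.  ...OO.  ...OO.  ...OO.  ...O..
...OO.  ...OO.  ...OO.  ..O...  ..O...
......  ......  ...O..  ...OO.  ...OO.
......  ..O...  .OO...  .O.O..  OO.OO.
.OOO..  .OO...  .O.O..  OO....  OO....
.O....  .O.O..  .O....  ..O...  .O....
..O...  ......  ......  ......  ......

 t=5     t=6     t=7     t=8     t=9
......  ......  ......  ......  ......
..O.O.  ...O..  ....O.  ......  ......
.O..O.  OO..OO  O....O  .....O  ....OO
OO.OO.  OOOOO.  O...OO  .O..OO  ....OO
......  ..O...  ..O...  ......  ......
OO....  ......  ......  ......  ......
......  ......  ......  ......  ......
```

For $t<0$, the glider lies in $\{4\le u\le7,\ v\ge2,\ y\ge4\}$, so no cell is adjacent to both the glider and the block.

By inspection, both reactions, including the incoming gliders, stay at all times inside
$$W=\{u\ge-1,\ v\ge0\}\cup\{(x,y)=(-3,2)\}.\tag{2}$$

**Lemma 3.** *Let $S$ be admissible.*

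*(a) $B(S)$ is a still life.*

*(b) If $i\ge j+3$ for all $j\in S$, the write reaction at site $i$ turns $B(S)$ into $B(S\cup\{i\})$.*

*(c) Suppose that all rows after a given row are empty. There is a lane, depending only on that row, with the following property. If the row is empty, a row glider on the lane passes unchanged. Otherwise it is consumed and moves the last block by $(1,2)$. Further row gliders, each on the next lane in $u$, repeat this displacement. No other block is affected.*

*Proof.* Blocks in different rows of a diamond are separated by at least 4 in $u$, and blocks in the same row by at least 4 in $v$. Lemma 1 gives (a).

For (b), put the origin at site $i$. For (c) with a nonempty row, put it at the anchor of the last block. All other blocks of that diamond lie in
$$\{u\le-5\}\cup\{|u|\le1,\ v\le-4\}.$$
This set is at distance at least 4 from $W$, since the exceptional cell in (2) has $u=5$. Lemma 1 therefore applies at every generation. It also applies to repeated pulls, because $W+(1,2)\subset W$.

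Translation along a row does not change the lane of the pulling glider. If the row is empty, this glider has $u\ge4$ while all blocks of the diamond have $u\le-5$, so it passes. ∎

### 4.2 Controller

An *operation* on a core consists of at most one action of each of three kinds:

- sending in a row glider, with chosen lane and timing;
- sending in a cross glider, with chosen lane and timing;
- *intercepting* a chosen trajectory of an outgoing row glider, that is, destroying the glider if it is present and recording whether it was.

We consider only operations that last $O(L)$ generations, let nothing else escape, and leave a still life in the core.

**Lemma 4.** *Consider a program with $O(\log L)$ bits of state, in which a Boolean circuit with $(\log L)^{O(1)}$ gates computes the next state and operation from the current state and the last interception. For large $L$, some configuration contained in the frame executes this program and becomes a still life when it halts.*

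*Proof.* **Rails.** In each diamond, row gliders enter by the side of largest $v$ and leave by the opposite side. Cross gliders enter by the side of largest $u$. Along each of these three sides, at distance about $w$ from it, reserve two empty strips of bounded width, called rails. They end at distance $2w$ from the adjacent sides, so they are disjoint.

At the ends of an entry rail, place emitters for the two halves of a tee whose output points into the core. Delaying both emitters by one generation delays the output by one. Advancing one emitter by four generations and delaying the other by four moves the collision one diagonal step, which shifts the output lane by two. Choose the two rails of a side to produce lanes of opposite parity. Every lane through the core and every timing are then available, with firing times that are affine functions of the lane and time on each parity class.

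On an exit rail, place a single-glider emitter at one end and a latch at the other. The rail glider can be timed to annihilate any prescribed outgoing glider of the appropriate lane parity. It reaches and sets the latch exactly when that glider is absent. Two rails again cover both parities.

**Delays.** Precede each emitter by a chain of $O(\log L)$ latches. The two exits of the $k$th latch are merged again through routes whose delays differ by $2^k$. Setting these latches selects any firing time in a window of length $O(L)$, and the start signal clears them as it passes. By (G1), the chain fits in a box of side $O(\sqrt L)=o(w)$.

**Logic.** Keep the state in latches. A clock glider circulates in a folded loop whose period is a sufficiently large multiple of $L$. Once per turn, copies of it read the state latches and the exit latches.

Annihilation of synchronized gliders computes $a\wedge\neg a'$, and the clock supplies the constant 1. Together with (G1), this implements the Boolean circuit, as in Berlekamp et al. (1982). Its outputs store the next state, set the delays of the emitters to be used, and start them. One further output annihilates the clock glider when the program halts.

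The logic fits in a box of side $o(w)$. Its $O(\log L)$ long wires run outside the rails. All these signals travel at fixed times in the clock cycle, so fixed delays prevent collisions where wires cross. We let them finish before any emitter fires.

Signals with variable timing are confined to the disjoint delay boxes, the rails and the lanes through the core. At most one rail per side is active in an operation. Hence no unintended collision occurs. Once the clock glider is destroyed, only still lifes remain. ∎

The controller runs a depth-first search through the admissible sets.

> **Algorithm 1.** Start with $S=\varnothing$ and $i=1$, and repeat:
>
> 1. If $i\le N$, add $i$ to $S$ and set $i\leftarrow i+3$.
> 2. Otherwise, if $S=\varnothing$, halt.
> 3. Otherwise, remove $j=\max S$ from $S$ and set $i\leftarrow j+1$.

**Proposition 5.** *For large $L$, there is a configuration $M$ contained in the frame with the following orbit. For every nonempty admissible $S$, the cores contain exactly $B(S)$ at some generation. The orbit ends at a still life with empty cores.*

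*Proof.* Suppose that $i$ exceeds every element of $S$ by at least 3. Started from $(S,i)$, the algorithm visits every admissible extension of $S$ by sites at least $i$. It then returns to $S$ with its index greater than $N$. This follows by downward induction on $i$: it adds $i$, treats $(S\cup\{i\},i+3)$, removes $i$, and treats $(S,i+1)$. So it visits every admissible set and halts with $S=\varnothing$.

The set $S$ is stored only as $B(S)$. Adding a site is one operation, by Lemma 3(b). To find and remove $\max S$, fix a large absolute constant $J$ and proceed as follows.

1. *Find the row.* Go through the rows backward, sending the glider of Lemma 3(c) and intercepting at the exit. If every glider arrives, $S$ is empty. Otherwise the first missing glider identifies the last occupied row.

2. *Extract the block.* Apply $J-1$ further pulls. The anchor is now at a site of that row translated by $(J,2J)$.

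3. *Locate it.* Try the candidate positions in order of decreasing $v$. The reflection $x\mapsto1-x$ turns the pull into a reaction with a cross glider, which occupies $5\le v\le8$ relative to the candidate. Send this cross glider, together with a row glider timed to annihilate it halfway between the candidate and the row. Intercept the trajectory of the row glider.

   If the block is at a later candidate, its cells have $v\le0$. The cross glider then passes it by Lemma 1, and the two gliders annihilate. If the candidate is correct, the cross glider is consumed in moving the block by $(-1,2)$, and the row glider is intercepted. This determines $\max S$.

4. *Erase it.* The position of the block is now known, and one row glider annihilates it.

The collisions in steps 3 and 4 have bounded extent. For $J$ large, they and their gliders stay at distance at least 4 from the stored blocks. The row glider and the annihilation in step 3 also stay that far from the extracted block.

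This procedure needs a bounded number of $O(\log L)$-bit counters and integer arithmetic on them, so Lemma 4 applies. ∎

None of the $a_N-1$ configurations with nonempty memory lies on the final cycle. Since $m>(\ln2)/11$, the transient of $M$ exceeds $2^{L^2/11}$ for large $L$.

### 4.3 Vanishing Soups

Requiring the cores to be empty at time 0 would be too costly. We require only that their contents die in one generation. For $0<r\le p<1$, define
$$I(r,p)=r\ln\frac rp+(1-r)\ln\frac{1-r}{1-p},\qquad \Phi(p,r,\theta)=(1-\theta)I(r,p)+\theta\ln\frac1{1-p}.$$
The function $\Phi$ is increasing in $\theta$, because $I(r,p)\le\ln\frac1{1-p}$. Put
$$\theta_-(r)=1-(1-r)^{12}-12r(1-r)^{11}-18r^2(1-r)^{10},$$
$$\theta_+(r)=\sum_{k=4}^7\Pr\big(\mathrm{Bin}(k,r)\ge4\big)=r^4(56-112r+80r^2-20r^3),$$
and
$$\kappa(\rho)=\min\Big\{\inf_{0<r\le\rho}\Phi\big(\rho,r,\theta_-(r)\big),\ \inf_{0<r\le1-\rho}\Phi\big(1-\rho,r,\theta_+(r)\big)\Big\}.\tag{3}$$

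**Proposition 6.** *For a soup of density $\rho$,*
$$\Pr\big(c_1=F(M)\big)\ge e^{-(\kappa(\rho)+o(1))L^2}.$$

*Proof.* Take $n\sim\sqrt L$ with $n\equiv2\pmod3$. We describe two kinds of tiles on the square $[0,n]^2$, in the coordinates $(x,y)$, that vanish in one generation.

**Sparse tiles.** All cells are free. A *defect* is a live cell and has probability $p=\rho$. We require that no $3\times3$ window contain three defects. Birth and survival both need three live cells in a window, so the tile vanishes.

**Dense tiles.** A cell of the outer ring is alive unless one of its coordinates is $1$ modulo 3. The next ring is entirely alive. The cells of $[2,n-2]^2$ are free. A *defect* is a dead free cell and has probability $p=1-\rho$. We require that no cell have five defective neighbors.

Every free cell then has at least four live neighbors. The two rings have the symmetries of the square, so the remaining cases are these:

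- For $2\le x\le n-2$, the cell $(x,1)$ has two live neighbors in each ring.
- For the same $x$, the cell $(x,0)$ has three live neighbors in the second ring and at least one in the outer ring.
- The cells $(1,0)$ and $(1,1)$ have at least four live neighbors, and $(0,0)$ has one.
- A cell outside the tile has at most two live neighbors in it.

So this tile also vanishes.

**Assembly.** Fix one kind of tile. Place tiles on a square grid of pitch $n+4$, keeping those at distance at least 4 from the frame. Let $A$ be the event that all tiles satisfy their requirements and that $c_0$ agrees with $M$ outside them. By Lemma 1, $A$ implies $c_1=F(M)$. Only $o(L^2)$ cells are not free, and prescribing them costs a factor $e^{-o(L^2)}$.

**Free cells.** We use sequential sampling, as in the bit-stuffing bounds of constrained coding (Roth et al., 2001). Mark the free cells independently with probability $r\le p$, and scan each tile line by line. A cell is *blocked* if a defect there, together with the earlier defects, would violate the requirement. Place a defect at every marked cell that is not blocked. The resulting law $\nu$ is supported on valid tiles, and every defect is marked.

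In a sparse tile, at most 12 earlier cells share a window with the current cell. They occupy five columns, with $3,3,2,2,2$ cells respectively, so 18 of their pairs are at least three columns apart. The current cell is not blocked if at most one of the 12 is marked, or if the marked ones form exactly one of these 18 pairs. It is therefore blocked with probability at most $\theta_-(r)$.

In a dense tile, the current cell is adjacent to eight cells. These have $0,1,\dots,7$ neighbors, respectively, that precede it in the scan. Blocking requires four marks in one of these eight sets, which has probability at most $\theta_+(r)$.

Let $\mu$ be the law of the free cells in the soup. By the chain rule for relative entropy, an unblocked cell contributes $I(r,p)$ and a blocked cell contributes $\ln\frac1{1-p}$. Hence
$$D_{\rm KL}(\nu\,\|\,\mu)\le L^2\,\Phi\big(p,r,\theta_\pm(r)\big).$$
Jensen's inequality gives $\mu(\operatorname{supp}\nu)=\mathbb E_\nu[\mu/\nu]\ge e^{-D_{\rm KL}(\nu\|\mu)}$. Optimizing over $r$ and the kind of tile completes the proof. ∎

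Appendix A evaluates (3) and shows that
$$\kappa(\rho)\le0.0622\ \text{ for }\rho\in(0,\tfrac16]\cup[\tfrac23,1),\qquad \kappa(\rho)\le0.3374\ \text{ for all }\rho.\tag{4}$$

## 5. Results

Throughout this section $\rho$, $b$ and $D$ are fixed, and $L=2^K$ is sufficiently large.

### 5.1 Entropy–Complexity Plane

**Theorem 1.** *For every $\rho\in(0,1)$ and $\varepsilon>0$, there are a deterministic set $G$ of at least $e^{(m-\varepsilon)L^2}$ positive generations and an event of probability at least $e^{-(\kappa(\rho)+\varepsilon)L^2}$ on which:*

- *the run ends at a still life with $o(L^2)$ live cells and $H^*=o(1)$;*
- *at every $t\in G$, more than 8% of the cells are alive and $d_t\ge\delta$.*

*Proof.* Take the event of Proposition 6. On it, $c_t=F^t(M)$ for all $t\ge1$.

The final still life lies in the frame. All but $o(\ell)$ runs of $D$ terms in its encoding consist of zeros, and these have the same ordinal pattern. Thus $H^*=o(1)$.

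For each nonempty admissible $S$, choose a generation at which the cores contain $B(S)$. The corresponding configurations are distinct. Discard those with $H\le2\delta$, of which there are at most $e^{L^2/20}$ by Lemma 2. Discard also those with $|S|\le N/8$, of which there are at most $e^{Nh(1/8)}$.

Since $1/20<m$ and $h(1/8)<0.377<\ln\lambda$, only $o(a_N)$ generations are discarded. Let $G$ be the set of the others. Its size follows from (1). For $t\in G$, there are more than $N/2=(1/12-o(1))L^2$ live cells, and $d_t\ge H_t-H^*\ge\delta$. ∎

### 5.2 Convergence to the Steady State

**Theorem 2 (Mean relaxation time).** *If $0<\rho\le1/6$ or $2/3\le\rho<1$, then*
$$e^{L^2/1000}\le\mathbb E R\le\mathbb E\tau\le2^{L^2}.$$
*The lower bound improves to $e^{0.042L^2}$ at $\rho=10\%$ and to $e^{0.053L^2}$ at $\rho=80\%$. At every density, $\mathbb ER^6$ and $\mathbb E\tau^6$ are $e^{\Theta(L^2)}$.*

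*Proof.* Theorem 1 gives $\mathbb ER^q\ge e^{(qm-\kappa(\rho)-o(1))L^2}$ for each $q>0$. By (4), $m-\kappa(\rho)>0.0015$ in the stated range, and $6m-\kappa(\rho)>0.04$ for all $\rho$. The two special values follow from Table 1. The upper bounds follow from $R\le\tau<2^{L^2}$. ∎

**Theorem 3 (Half-life).** *Let $\rho\in(0,1)$ be arbitrary.*

*(a) If $\gamma>\kappa(\rho)/m$, there is a generation $t\ge2^{L^2/11}$ with $\mathbb Ed_t\ge t^{-\gamma}$. The value $\gamma=5.3$ is allowed at every density.*

*(b) If $\mathbb Ed_t\le A\,2^{-t/t_{1/2}}$ for all $t$, with $A\le e^{L^2}$, then $t_{1/2}\ge2^{L^2/11}$. Conversely, this bound holds with $A=3$ and $t_{1/2}=2^{L^2}$.*

*Both statements also hold with $\Pr(\tau>t)$ in place of $\mathbb Ed_t$.*

*Proof.* Apply Theorem 1 with a small $\varepsilon$, and let $t=\max G$. Then
$$t\ge e^{(m-\varepsilon)L^2},\qquad \min\{\mathbb Ed_t,\ \Pr(\tau>t)\}\ge\delta e^{-(\kappa(\rho)+\varepsilon)L^2}.$$
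Choose $\varepsilon$ so that $m-\varepsilon>(\ln2)/11$ and $\gamma(m-\varepsilon)>\kappa(\rho)+\varepsilon$. This gives (a), and $0.3374/m<5.3$ gives its last claim.

At the same $t$, the hypothesis of (b) forces $t/t_{1/2}=O(L^2)$, which gives the lower bound on $t_{1/2}$. For the converse, both quantities are at most $\sqrt2<3/2$ and vanish for $t\ge2^{L^2}$. ∎

At the densities 10%, 30%, 50% and 80%, part (a) holds with $\gamma=0.34$, $2.9$, $3.2$ and $0.17$, respectively. In particular, neither the exponential model of Astore et al. (2026) nor the exponential tail of Cornu and Hilhorst (2019) can hold for all times with a time constant independent of $L$.

**Remark (Exact population).** If $c_0$ is uniform among configurations with exactly $\lfloor\rho L^2\rfloor$ live cells, Theorems 1 and 3 remain valid with $\kappa(\rho)$ replaced by $\ln2$, and $5.3$ by $11$. To see this, add to $M$ as many defect-free dense tiles as the population allows. Place the remaining $O(n^2)$ live cells in sparse tiles, on a grid of pitch 3. This configuration has image $F(M)$ and probability at least $2^{-L^2}$.

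## 6. Final Considerations

We have shown that, for $\rho\le1/6$ and $\rho\ge2/3$, the mean relaxation time of GoL is exponential in the area, which is the largest order possible on a finite lattice. At every density, the same order governs the best half-life that is valid for all times.

These are asymptotic statements about the ensemble, and we have not estimated the lattice size at which they take effect. The soups we construct are exponentially rare. Our results therefore do not contradict exponential fits to typical runs, and they say nothing about the median transient. They show that such fits cannot be extrapolated to the mean or to the far tail.

For $1/6<\rho<2/3$, we have determined the order of the half-life and of the sixth moment, but the order of the mean remains open. A denser memory, or a good estimate for tiles that take several generations to vanish, would widen the range of Theorem 2.

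## Appendix A. Values of $\kappa$

Table 1 substitutes particular values of $r$ into (3). The last two columns are rounded upward.

**Table 1.** Upper bounds on $\kappa(\rho)$.

| $\rho$ | Tile | $r$ | $\theta_\pm(r)$ | $I(r,p)$ | $\Phi$ | $\Phi/m$ |
|---|---|---|---|---|---|---|
| 0.1 | sparse | 0.07 | 0.16063 | 0.00553 | 0.0216 | 0.34 |
| 1/6 | sparse | 0.08 | 0.19864 | 0.03231 | 0.0622 | 0.98 |
| 0.3 | sparse | 0.10 | 0.27824 | 0.11632 | 0.1833 | 2.9 |
| 0.4 | sparse | 0.10 | 0.27824 | 0.22629 | 0.3055 | 4.8 |
| 0.4 | dense | 0.25 | 0.12769 | 0.25259 | 0.3374 | 5.3 |
| 0.5 | dense | 0.25 | 0.12769 | 0.13081 | 0.2027 | 3.2 |
| 2/3 | dense | 0.22 | 0.08203 | 0.03105 | 0.0618 | 0.98 |
| 0.8 | dense | 0.17 | 0.03272 | 0.00293 | 0.0102 | 0.17 |

Each bound remains valid for every smaller defect probability $p'\le p$. Take $r'=\min(r,p')$. Then $I(r',p')\le I(r,p)$. Also $\theta_\pm(r')\le\theta_\pm(r)<1$, because both functions are sums of probabilities of increasing events. Hence
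$$\Phi\big(p',r',\theta_\pm(r')\big)\le\Phi\big(p',r',\theta_\pm(r)\big)\le\Phi\big(p,r,\theta_\pm(r)\big).$$
The rows for $1/6$ and $2/3$ give the first part of (4), and the two rows for $0.4$ give the second.
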